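\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\XEFF}{\textsl{ex-post efficiency}}
\newcommand{\XNW}{\textsl{ex-post non-wastefulness}}
\newcommand{\XWNW}{\textsl{ex-post weak non-wastefulness}}
\newcommand{\ETE}{\textsl{equal treatment of equals}}
\newcommand{\ETAE}{\textsl{equal treatment of almost equals}}
\newcommand{\SP}{\textsl{strategy-proofness}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{\textbf{Unavoidable Waste in Strategy-Proof Random Assignment}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent When agents have outside options, a lottery over assignments may leave both an agent and an object acceptable to him unassigned with positive probability. For two classes of fair and strategy-proof mechanisms, Basteck and Ehlers (2026) proved lower bounds of $\frac16$ on agent-object waste and $\frac14$ on object waste. We weaken their hypotheses and raise their bounds. First, \ETE, \SP\ and \XWNW\ alone force agent-object waste $\frac18$ with four agents and $\frac16$ with five or more, as well as object waste $\frac14$. Random deferred acceptance attains these values for four agents or three objects. In particular, no individually rational mechanism satisfies \ETE, \SP\ and ex-ante weak non-wastefulness, which answers a question they left open. Second, $\frac16$ is not attainable in larger markets: in both of their classes the bound rises to $\frac{6}{35}$ with twelve agents and six objects, and to $3-2\sqrt2$ in the limit. Third, under \XEFF\ the minimal object waste converges to one, the largest value it can take.
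\end{abstract}

\section{Introduction}

School seats, public housing and dormitory rooms are allocated without prices, and lotteries are the usual way to treat applicants with identical claims alike. Applicants often have an outside option which they prefer to some of the objects. A lottery can then be wasteful even if none of its realizations is: an object stays empty in some realizations, while an applicant who wants it is left out in others.

Erdil (2014) observed that random serial dictatorship (RSD) is wasteful ex ante. Martini (2016) proved that this is true of every mechanism satisfying \ETE\ and \SP, if an object counts as wasted whenever some agent prefers it to something he may receive. Basteck and Ehlers (2026) count only waste at the expense of \emph{unassigned} agents, and they measure its size. Agent-object waste is the largest share of an object that could be handed to a single agent without taking anything from anyone. Object waste is defined in the same way, except that the share may be divided among several agents. They study two classes of mechanisms, those satisfying
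\begin{itemize}
\item[(I)] \ETAE, \SP\ and \XWNW, or
\item[(II)] \ETE, \SP\ and \XEFF.
\end{itemize}
With at least four agents and three objects, every mechanism in either class has agent-object waste at least $\frac16$ (their Theorem 1) and object waste at least $\frac14$ (their Theorem 2). RSD attains the first bound for four agents or three objects, and the second for three objects.

Each of the two classes strengthens one of the three basic properties \ETE, \SP\ and \XWNW. Whether the basic properties force any waste at all is stated as an open question in Section 6 of their paper. Nor was it known whether $\frac16$ and $\frac14$ remain attainable in larger markets. We answer both questions.

We first show that the basic properties force agent-object waste $\frac18$ with four agents, $\frac16$ with five or more agents, and object waste $\frac14$. These values are exact for four agents or three objects, where random deferred acceptance (RDA) attains them. We then show that in larger markets the old bounds are attainable in neither class. Agent-object waste is at least $\frac6{35}$ with twelve agents and six objects, and at least $3-2\sqrt2$ in the limit. Object waste is at least $1/e$ in the limit, and in class (II) it converges to one. The last result is best possible. We do not determine the exact limit of the minimal agent-object waste.

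The proofs identify families of profiles, of any size, at which the properties determine the probability that an object is unassigned. This is possible although the properties do not determine the mechanism. On the domain where all objects are acceptable, those in (II) characterize RSD only for very few agents (Bogomolnaia and Moulin, 2001; Basteck and Ehlers, 2025; Ben Zaquen and Holzman, 2026), and RSD may be dominated within the class (Ben Zaquen and Holzman, 2026; Cs\'aji and Pej\'o, 2026). Like these papers, we combine the equalities implied by \SP\ with quantities that are constant over all admissible assignments. Our main step is to find, for a group of agents, a signed combination of their reports under which their consumption cancels whatever the other groups report. We then multiply these combinations across groups. Alternating sums over products of reports are familiar from the study of budget balance (Walker, 1980).

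Section \ref{sec:model} presents the model. Sections \ref{sec:ao} and \ref{sec:o} contain the lower bounds for the two measures of waste, and Section \ref{sec:rda} the matching upper bounds for RDA. Section \ref{sec:exante} answers the open question, and Section \ref{sec:conc} lists what remains open. The longer proofs are in the Appendix.

\section{Model}\label{sec:model}

We use the model of Basteck and Ehlers (2026). There is a finite set $N$ of agents and a finite set $O$ of objects. Agent $i$ has a strict preference $R_i$ over $O\cup\{i\}$, with asymmetric part $P_i$, where $i$ means being unassigned. Object $o$ is acceptable to him if $oP_ii$. We write a preference as the \emph{list} of its acceptable objects, best first, so that $ac$ means $aP_icP_ii$ with nothing else acceptable. For each list we fix one ranking of the unacceptable objects, the same for all agents.

An assignment gives each agent at most one object and each object to at most one agent. At a profile $R=(R_i)_{i\in N}$, it is \emph{individually rational} if nobody receives an unacceptable object. An individually rational assignment is
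\begin{itemize}
\item \emph{weakly non-wasteful} if no unassigned object is acceptable to an unassigned agent;
\item \emph{non-wasteful} if no agent prefers an unassigned object to what he receives;
\item \emph{efficient} if no assignment makes some agent better off and nobody worse off.
\end{itemize}
Each of these three properties implies the preceding ones.

A mechanism $f$ chooses a lottery $f(R)$ over assignments for every profile $R$. We write $f_{io}(R)$ for the probability that $i$ receives $o$, and $f_{ii}(R)$ and $f_{oo}(R)$ for the probabilities that $i$ and $o$ are unassigned. The \emph{share} of $S\subseteq O$ received by $i$ is $\sum_{o\in S}f_{io}(R)$. A mechanism has one of the above properties \emph{ex post} if every assignment chosen with positive probability has it. Further, $f$ satisfies
\begin{itemize}
\item \SP\ if, for all $R$, $i$ and $x\in O\cup\{i\}$, no other report raises the probability that $i$ receives $x$ or something better under $R_i$;
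\item \ETE\ if agents with the same preference receive each object with the same probability;
\item \ETAE\ if any two agents who rank $O$ in the same way, and whose numbers of acceptable objects differ by at most one, receive each object acceptable to both with the same probability.
\end{itemize}
The third property implies the second. RSD, which lets the agents choose in a uniformly random order, belongs to both classes (I) and (II).

A mechanism is \emph{anonymous} if renaming the agents in a profile renames them in the outcome. Averaging any mechanism over all renamings of the agents gives an anonymous one, its \emph{symmetrization} (see, e.g., Bade, 2020). It inherits each of the properties above.

We use \SP\ only through the following standard fact (see, e.g., Cs\'aji and Pej\'o, 2026, Lemma 2).

\begin{lemma}\label{lem:sp}
Let $f$ be strategy-proof, and fix $i$, $R_{-i}$ and $S\subseteq O$. All lists which begin with the objects of $S$, in any order, give $i$ the same share of $S$. We denote it by $v_i(S\mid R_{-i})$.
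\end{lemma}
\noindent\textbf{Proof.} If two such lists gave different shares, an agent whose true list gives the smaller one could gain by reporting the other.\hfill$\square$

\section{Agent-object-wastefulness}\label{sec:ao}

\noindent\textbf{Agent-object waste:} $\omega(f)$ is the maximum of $\min\{f_{ii}(R),f_{oo}(R)\}$ over all $R$, $i$ and $o$ with $oP_ii$.\medskip

Thus $f$ is $q$-agent-object-wasteful in the sense of Basteck and Ehlers (2026) if and only if $\omega(f)\ge q$.

Consider five agents with the lists
\begin{equation}\label{eq:five}
ac,\quad a,\qquad bc,\quad b,\quad b .
\end{equation}
Under RSD, object $c$ is unassigned exactly when the first agent wins $a$ and the third wins $b$, which has probability $\frac12\cdot\frac13=\frac16$. With probability $\frac12\cdot\frac23=\frac13$ both lose, and then one of them is unassigned. So one of the two is unassigned with probability at least $\frac16$. This computation uses the independence of the two contests, which the basic properties do not require. Nevertheless they force the same amount of waste.

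\begin{theorem}\label{th:basic}
Let $|O|\ge3$, and let $f$ satisfy \ETE, \SP\ and \XWNW.
\begin{itemize}
\item[(i)] If $|N|\ge4$, then $\omega(f)\ge\frac18$.
\item[(ii)] If $|N|\ge5$, then $\omega(f)\ge\frac16$.
\end{itemize}
\end{theorem}

Hence the additional hypotheses in Theorem 1 of Basteck and Ehlers (2026) are needed only when there are exactly four agents. In larger markets these hypotheses give more than $\frac16$. The next theorem covers both classes (I) and (II), and also RDA.

\begin{theorem}\label{th:large}
Let $f$ satisfy \SP\ and either \ETAE\ and \XWNW, or \ETE\ and \XNW.
\begin{itemize}
\item[(i)] If $|N|\ge12$ and $|O|\ge6$, then $\omega(f)\ge\frac6{35}>\frac16$.
\item[(ii)] If $|N|\ge2k$ and $|O|\ge k$ for an integer $k\ge3$, then $\omega(f)\ge3-2\sqrt2-\frac1k$.
\end{itemize}
\end{theorem}

Both theorems rest on an exact formula for the following generalization of (\ref{eq:five}).

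\begin{definition}
Take disjoint groups of agents $G_1,\ldots,G_r$, disjoint sets of objects $Z_1,\ldots,Z_r$, called pools, with $1\le|Z_g|<|G_g|$, and a further object $o$. In a \emph{pool profile}, all members of $G_g$ list the objects of $Z_g$ in the same order, and one of them, the \emph{applicant}, adds $o$ at the end. All other agents have empty lists. We write $p_g=|Z_g|/|G_g|$.
\end{definition}

\begin{proposition}\label{prop:product}
Let $f$ satisfy \SP\ and \XWNW, and let $R$ be a pool profile. Suppose that
\begin{itemize}
\item[(a)] every pool consists of one object, or
\item[(b)] $f$ satisfies \ETAE, or
\item[(c)] $f$ satisfies \XNW.
\end{itemize}
Then the average of $f_{oo}$ over all renamings of the agents in $R$ equals $p_1p_2\cdots p_r$.
\end{proposition}

The proof is in Appendix \ref{app:product}.\medskip

\noindent\textbf{Proof of Theorems \ref{th:basic} and \ref{th:large}.}
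Whenever Proposition \ref{prop:product} applies, we can name the agents so that $f_{oo}(R)\ge\prod_gp_g$. If the applicant of $G_g$ deleted $o$ from his list, then $Z_g$ would be fully assigned and shared equally within $G_g$. By Lemma \ref{lem:sp}, his share of $Z_g$ at $R$ is therefore $p_g$. The applicants' shares of $o$ add up to $1-f_{oo}(R)$. Hence
\begin{equation}\label{eq:bounds}
f_{oo}(R)\ge\prod_gp_g
\qquad\text{and}\qquad
\sum_{i:\,oP_ii}f_{ii}(R)\ge\sum_g(1-p_g)-1+\prod_gp_g .
\end{equation}
With two groups the last expression is $(1-p_1)(1-p_2)$, and the sum has two terms. Thus
\[
\omega(f)\ge\min\Big\{p_1p_2,\ \tfrac12(1-p_1)(1-p_2)\Big\}.
\]
For Theorem \ref{th:basic}, use case (a) with $(p_1,p_2)=(\frac12,\frac12)$ and $(\frac12,\frac13)$. For Theorem \ref{th:large}, use case (b) or (c). In (i), take $(p_1,p_2)=(\frac25,\frac37)$, which needs twelve agents and six objects and makes both terms $\frac6{35}$. In (ii), take two groups of size $k$ and pools of size $s=\lfloor(\sqrt2-1)k\rfloor$, which needs $2s+1\le k$ objects. Since $s/k\le\sqrt2-1$, the minimum is $(s/k)^2\ge(\sqrt2-1-\frac1k)^2\ge3-2\sqrt2-\frac1k$.\hfill$\square$

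\section{Object-wastefulness}\label{sec:o}

\noindent\textbf{Object waste:} $\Omega(f)$ is the maximum of $\min\{\sum_{i:\,oP_ii}f_{ii}(R),\,f_{oo}(R)\}$ over all $R$ and $o$.\medskip

Thus $f$ is $q$-object-wasteful if and only if $\Omega(f)\ge q$, and $\omega(f)\le\Omega(f)\le1$. Part (i) of the next theorem contains both parts of Theorem 2 of Basteck and Ehlers (2026).

\begin{theorem}\label{th:object}
Let $f$ satisfy \ETE, \SP\ and \XWNW.
\begin{itemize}
\item[(i)] If $|N|\ge4$ and $|O|\ge3$, then $\Omega(f)\ge\frac14$.
\item[(ii)] Let $f$ also satisfy \ETAE\ or \XNW. If $|N|\ge r^2$ and $|O|\ge r^2-r+1$ for an integer $r\ge2$, then $\Omega(f)\ge(1-\frac1r)^r$.
\end{itemize}
\end{theorem}
\noindent\textbf{Proof.} Take $r$ groups of size $r$ with pools of size $r-1$. Both bounds in (\ref{eq:bounds}) equal $(1-\frac1r)^r$. For $r=2$, case (a) of Proposition \ref{prop:product} applies.\hfill$\square$\medskip

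The bound in (ii) converges to $1/e$. Under \XEFF\ we obtain the optimal limit.

\begin{theorem}\label{th:one}
Let $f$ satisfy \ETE, \SP\ and \XEFF. If $|N|\ge2r$ and $|O|\ge2r$ for an integer $r\ge4$, then
\[
\Omega(f)\ge1-4r^{-1/4}.
\]
In particular, the minimal object waste in class (II) converges to one as $|N|$ and $|O|$ grow.
\end{theorem}

So in a large market every such mechanism has a profile at which an object is almost never assigned, although the agents who find it acceptable could absorb almost all of it. Again we derive the bound from an exact formula. Let $X_r$ denote the number of heads in $r$ tosses of a fair coin.

\begin{proposition}\label{prop:binomial}
Let $f$ satisfy \ETE, \SP\ and \XEFF. Take $r$ disjoint pairs of agents and distinct objects $a_1,\ldots,a_r,b_1,\ldots,b_h$. Let the first member of pair $g$ report $a_gb_1\cdots b_h$, let the second report $a_g$, and let all other agents have empty lists. Then, for $0\le j\le h$, the expected number of assigned objects among $b_1,\ldots,b_j$ is $\E\min\{j,X_r\}$.
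\end{proposition}

The proof is in Appendix \ref{app:binomial}.\medskip

\noindent\textbf{Proof of Theorem \ref{th:one}.}
Let $R$ be the profile of Proposition \ref{prop:binomial} and $o=b_h$. Subtracting the formula for $j=h-1$ from that for $j=h$ shows that $o$ is assigned with probability $\Pr(X_r\ge h)$. As before, the first member of pair $g$ receives $a_g$ with probability $\frac12$. Hence
\begin{equation}\label{eq:binom}
f_{oo}(R)=\Pr(X_r<h),\qquad
\sum_{i:\,oP_ii}f_{ii}(R)=\frac r2-\E\min\{h,X_r\}=\E(X_r-h)^+ .
\end{equation}
Let $h$ be the largest integer with $\E(X_r-h)^+\ge1$. As $r\ge4$, we have $1\le h<r$, so there are enough objects. Put $t=\lceil r^{1/4}\rceil$. Since $\E(X_r-h-1)^+<1$, Markov's inequality gives $\Pr(X_r\ge h+1+t)\le1/t$. Every single value of $X_r$ has probability at most $r^{-1/2}$. Therefore
\[
\Pr(X_r\ge h)\le(t+1)r^{-1/2}+1/t\le4r^{-1/4},
\]
and the theorem follows from (\ref{eq:binom}).\hfill$\square$\medskip

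For small markets it is better to use (\ref{eq:binom}) directly. With $r=4$ and $h=2$ it gives $\Omega(f)\ge\frac5{16}$ for eight agents and six objects.

\section{Random Deferred Acceptance}\label{sec:rda}

RDA draws a uniformly random priority order for each object, independently across objects, and runs the agent-proposing deferred acceptance (DA) algorithm. Every DA outcome is non-wasteful and \emph{stable}: if an agent prefers an object to what he receives, then its holder has higher priority for it (Gale and Shapley, 1962). DA is strategy-proof (Dubins and Freedman, 1981; Roth, 1982). Hence RDA satisfies \ETE, \SP\ and \XNW.

For four agents and three objects, Basteck and Ehlers (2026, Lemma 3) show that $\omega(RDA)<\frac16$ and $\Omega(RDA)\ge\frac14$. In Appendix \ref{app:rda} we refine their estimates of the relevant priority events to obtain the following.

\begin{lemma}\label{lem:rda}
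If $|N|=4$, then $\omega(RDA)\le\frac18$. If $|O|=3$, then $\omega(RDA)\le\frac16$. In both cases $\Omega(RDA)\le\frac14$.
\end{lemma}

Together with Theorems \ref{th:basic} and \ref{th:object}, this gives the exact minimal waste under the basic properties.

\begin{corollary}
Let $|N|\ge4$ and $|O|\ge3$, with $|N|=4$ or $|O|=3$. Then RDA minimizes both $\omega$ and $\Omega$ among all mechanisms satisfying \ETE, \SP\ and \XWNW. The minimum of $\omega$ is $\frac18$ if $|N|=4$ and $\frac16$ otherwise. The minimum of $\Omega$ is $\frac14$.
\end{corollary}

\section{Ex-Ante Weak Non-Wastefulness}\label{sec:exante}

A mechanism $f$ is \textsl{ex-ante weakly non-wasteful} if $\omega(f)=0$. If such a mechanism is individually rational, then it is ex-post weakly non-wasteful.\footnote{Individual rationality cannot be dropped. A mechanism which ignores preferences and draws an assignment of maximal size uniformly at random is strategy-proof, treats equals equally and has $\omega=0$.} Theorem \ref{th:basic} (i) therefore answers the question of Basteck and Ehlers (2026).

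\begin{corollary}\label{cor:imp}
If $|N|\ge4$ and $|O|\ge3$, then no individually rational mechanism satisfies \ETE, \SP\ and \textsl{ex-ante weak non-wastefulness}.
\end{corollary}

This strengthens both the theorem of Martini (2016), which uses a stronger notion of non-wastefulness, and Corollary 3 of Basteck and Ehlers (2026), which uses a stronger notion of fairness. With fewer agents or objects RSD is not wasteful (Martini, 2016, Propositions 1 and 2).

\begin{remark}\rm
Corollary \ref{cor:imp} needs Proposition \ref{prop:product} only for the lists $ac,a,bc,b$, the profile at which Basteck and Ehlers evaluate the object waste of RDA. This case can be checked directly. Let $f$ be anonymous, strategy-proof and ex-post weakly non-wasteful. Let one pair of agents list $a$ and another list $b$, and let $j$ members of the first pair and $j'$ members of the second add $c$. Write $x(j,j')$ for the share of $c$ of an agent reporting $ac$. His share of $a$ is $\frac12$.

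If he reports $ca$ instead, his total share is unchanged and $a$ is still fully assigned. His share of $a$ is then one minus his partner's, so it does not depend on whether the partner adds $c$. Hence $x(2,j')-x(1,j')$ equals the effect of the partner's adding $c$ on $v(\{c\}\mid\cdot)$.

To compute this effect, let him report $c$ alone. His partner then receives $a$ for sure. So he receives $1-j'y$, where $y$ is the share of $c$ of an agent reporting $bc$. The previous paragraph, applied to the second pair, shows that $y$ is the same for $j'=1$ and $j'=2$, because two agents who report $c$ alone split it equally whether or not their partners add $c$. Therefore
\[
x(2,2)-x(1,2)=2\,[x(2,1)-x(1,1)].
\]
Let $T(j,j')$ be the probability that $c$ is assigned. The last equation and its counterpart for the second pair give $T(2,2)-2T(2,1)-2T(1,2)+4T(1,1)=0$. The first three probabilities equal one, so $T(1,1)=\frac34$.
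\end{remark}

\section{Conclusion}\label{sec:conc}

Waste at the expense of unassigned agents is forced by \ETE\ and \SP, and its minimal amount depends on the size of the market. For four agents or three objects we found the exact minimum under the basic properties. In large markets, object waste does not separate the mechanisms of class (II), since it converges to one for all of them, including RSD.

Three questions remain. The first is the exact minimal agent-object waste in large markets. In classes (I) and (II) it is asymptotically at least $3-2\sqrt2$, and it is at most $\frac12$ because \XWNW\ implies $f_{ii}(R)+f_{oo}(R)\le1$ whenever $oP_ii$. The second is whether Theorem \ref{th:large} holds under the basic properties alone. The third is whether the minimal object waste converges to one without \XEFF.

\appendix
\begin{center}
\textbf{APPENDIX.}
\end{center}

We write ETE, ETAE and SP for the two equal treatment properties and \SP, and XWNW, XNW and XEFF for the three ex-post properties.

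\section{Proof of Proposition \ref{prop:product}}\label{app:product}

Replacing $f$ by its symmetrization, we may assume that $f$ is anonymous. We must then show that $f_{oo}(R)=\prod_gp_g$.

We first study one group, of size $k$, with a pool $Z$ of size $s<k$. We also write $Z$ for the list of these objects in the given order. Members of the group will use the four lists
\[
Z,\qquad Zo,\qquad o,\qquad oZ ,
\]
where the unacceptable objects are ranked so that $Z$ and $Zo$ induce the same ranking of $O$. (This convention applies to the pool profile as well.) A member \emph{lists $Z$} if he reports $Z$, $Zo$ or $oZ$. An \emph{environment} is a profile of the agents outside the group in which no object of $Z$ is acceptable to anyone. All shares below are regarded as functions of the environment.

For a $k$-tuple $Q$ of the four lists, let $C(Q)$ be the group's total share of $o$. Call $Q$ \emph{saturating} if $o$ is assigned with probability one in every environment. By XWNW, $Q$ is saturating if some member reports $o$, or if more than $s$ members find $o$ acceptable. Under XNW it is also saturating if some member reports $oZ$. Let $\cL$ be the linear span of the functions $C(Q)$ with $Q$ saturating, and put
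\[
Q^*=(Zo,Z,\ldots,Z),\qquad Q^0=(Z,\ldots,Z).
\]

\begin{lemma}\label{lem:span}
In each of the cases (a), (b) and (c), we have $C(Q^*)\in\cL$.
\end{lemma}
\noindent\textbf{Proof.}
For a member who faces the reports $Q'$ of the other $k-1$ members, put
\[
\alpha(Q')=v(Z\mid Q'),\quad \beta(Q')=v(\{o\}\mid Q'),\quad
\theta(Q')=\alpha(Q')+\beta(Q')-v(Z\cup\{o\}\mid Q').
\]
By anonymity these functions are symmetric in $Q'$ and the same for all members. By Lemma \ref{lem:sp} his shares are
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\text{list} & Z & Zo & o & oZ\\ \hline
\text{share of }Z & \alpha & \alpha & 0 & \alpha-\theta\\
\text{share of }o & 0 & \beta-\theta & \beta & \beta
\end{array}.
\end{equation}
XWNW has two consequences.
\begin{itemize}
\item[(F1)] \emph{If more than $s$ members list $Z$, the group's total share of $Z$ is $s$.} Indeed, if an object of $Z$ were unassigned, all these members would have to be assigned to the other $s$ objects of $Z\cup\{o\}$.
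\item[(F2)] \emph{If fewer than $s$ members list $Z$ in $Q'$, then $\theta(Q')=\beta(Q')$.} Indeed, a member who reports $Z$ or $Zo$ against $Q'$ is never unassigned, so $v(Z\mid Q')=v(Z\cup\{o\}\mid Q')=1$.
\end{itemize}

\noindent\underline{\emph{Cases (a) and (b).}}
Let the argument $(u,j)$ stand for a tuple with $j$ reports $Zo$, $u-j$ reports $Z$, and all remaining reports equal to $o$. For $0\le j\le u\le k$, table (\ref{eq:table}) gives
\begin{equation}\label{eq:rec}
C(u,j)=j\,\big[\beta(u-1,j-1)-\theta(u-1,j-1)\big]+(k-u)\,\beta(u,j),
\end{equation}
where terms with coefficient zero are omitted.\medskip

\noindent\emph{Claim: for $s\le u\le k-1$, the function $j\mapsto\theta(u,j)$ on $\{0,\ldots,u\}$ is a polynomial of degree at most $u-s$.}

By (F1), $(u+1-j)\alpha(u,j)+j\alpha(u,j-1)=s$. Induction on $j$ gives $\alpha(u,j)=s/(u+1)$. Now let one member report $oZ$ against $(u,j)$, and let $A(j)$ be the total share of $Z$ of the $u$ members who report $Z$ or $Zo$. By (F1), $\alpha(u,j)-\theta(u,j)=s-A(j)$. So it suffices to bound the degree of $A$.

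In case (b), ETAE gives each of these $u$ members the share $A(j)/u$. By Lemma \ref{lem:sp}, a member who switches from $Z$ to $Zo$ keeps his share. Hence $A$ is constant.

In case (a), sum $(-1)^jA(j)$ over the $2^u$ ways in which these members can choose between $Z$ and $Zo$. Each member's share of $Z$ is independent of his own choice, so his contribution cancels. Thus $\sum_j(-1)^j\binom ujA(j)=0$. This says that the $u$-th difference of $A$ vanishes, so $A$ has degree at most $u-1=u-s$. The Claim is proved.\medskip

We now compute modulo $\cL$, so that polynomials have their coefficients in the quotient space. For $u<k$ some member reports $o$, and hence $C(u,j)\equiv0$. For $u=s$ the bracket in (\ref{eq:rec}) vanishes by (F2), so $\beta(s,j)\equiv0$. By (\ref{eq:rec}), the Claim and induction on $u$, the function $\beta(u,\cdot)$ is a polynomial of degree at most $u-s$ for all $s\le u\le k-1$.

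Taking $u=k$ in (\ref{eq:rec}), we see that $C(k,\cdot)$ is a polynomial of degree at most $k-s$. It vanishes at $j=0$, and at $j=s+1,\ldots,k$ because these tuples are saturating. Having $k-s+1$ zeros, it vanishes identically. In particular $C(Q^*)=C(k,1)\equiv0$.\medskip

\noindent\underline{\emph{Case (c).}}
Extend every function of reports to formal linear combinations of lists, linearly in each argument. Exponents denote repeated arguments. Put
\[
D=[Z]-[oZ],\qquad H=D+[o],\qquad K=[oZ]-[Zo].
\]
By (\ref{eq:table}), a member's own shares of $Z$ and of $o$ are $(\theta,-\beta)$ under $D$, $(\theta,0)$ under $H$, and $(-\theta,\theta)$ under $K$. Here $\beta$ and $\theta$ are evaluated at the other members' arguments.

Let $\beta_j=\beta(D^j,o^{k-1-j})$. For $0\le j\le k-1$ we have
\[
C(D^j,o^{k-j})=-j\beta_{j-1}+(k-j)\beta_j .
\]
The left side lies in $\cL$, since some member reports $o$. By induction, every $\beta_j$ lies in $\cL$.

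Let $Y$ denote the group's total share of $Z$. Expanding $H=D+[o]$ gives
\[
k\,\theta(H^{k-1})=Y(H^k)=\sum_{j=1}^k\binom kjY(D^j,o^{k-j}).
\]
The terms with $j>s$ vanish by (F1), because the coefficients of $D$ sum to zero. For $j\le s$, (F2) gives $Y(D^j,o^{k-j})=j\,\theta(D^{j-1},o^{k-j})=j\beta_{j-1}$. Hence $\theta(H^{k-1})\in\cL$.

Finally, $C(K,H^{k-1})=\theta(H^{k-1})$. The expansion of the left side consists of $-C(Q^*)$ and of terms in which some member reports $o$ or $oZ$. By XNW the latter lie in $\cL$. Therefore $C(Q^*)\in\cL$.\hfill$\square$\medskip

\noindent\textbf{Proof of Proposition \ref{prop:product}.}
We add the subscript $g$ to refer to group $g$. By Lemma \ref{lem:span} there are numbers $\lambda_Q$, indexed by the saturating tuples and independent of the environment, such that $C_g(Q^*)=\sum_Q\lambda_QC_g(Q)$.

Consider the environment in which all lists are empty. There $C_g(Q)=1$ for every saturating $Q$. At $Q^*$ the applicant is never unassigned and his share of the pool is $p_g$, so $C_g(Q^*)=1-p_g$. Thus $\sum_Q\lambda_Q=1-p_g$.

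Define weights $\Lambda_g$ on the tuples of group $g$: weight $1$ on $Q^*$, weight $-p_g$ on $Q^0$, and weight $-\lambda_Q$ on each saturating $Q$. Since $C_g(Q^0)=0$, we have
\begin{equation}\label{eq:null}
\sum_Q\Lambda_g(Q)=0\qquad\text{and}\qquad\sum_Q\Lambda_g(Q)\,C_g(Q)=0\ \text{ in every environment.}
\end{equation}

Fix a nonempty set $J$ of groups and let the other groups report $Q^0$. Whatever tuples the groups in $J$ use, each of them faces an environment, and $f_{oo}=1-\sum_{g\in J}C_g$. Therefore
\[
\sum_{(Q_g)_{g\in J}}\ \Big(\prod_{g\in J}\Lambda_g(Q_g)\Big)\,f_{oo}\big((Q_g)_{g\in J}\big)=0 .
\]
Indeed, the constant $1$ cancels by the first equation in (\ref{eq:null}), and the term $C_g$ cancels by the second when we sum over $Q_g$ first.

If some $Q_g$ is saturating, then $f_{oo}=0$. Let $w(I)$ be the value of $f_{oo}$ when the groups in $I$ report $Q^*$ and all others report $Q^0$. We are left with
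\[
\sum_{I\subseteq J}w(I)\prod_{g\in J\setminus I}(-p_g)=0\qquad\text{for every }J\ne\emptyset .
\]
Together with $w(\emptyset)=1$, these equations determine $w$ recursively. They are solved by $w(I)=\prod_{g\in I}p_g$.\hfill$\square$

\section{Proof of Proposition \ref{prop:binomial}}\label{app:binomial}

Let $B_j=\{b_1,\ldots,b_j\}$, and let $\rho_j$ be the reversed list $b_jb_{j-1}\cdots b_1$. Call pair $g$ \emph{open} if it reports $(a_gb_1\cdots b_h,\ a_g)$. Call it \emph{closed at level $j$}, where $1\le j\le h$, if it reports one of
\[
(a_g\rho_j,\ a_g\rho_j),\qquad(\rho_j,\ a_g),\qquad(\rho_j,\ a_g\rho_j).
\]
Throughout, every pair is open or closed, and all other agents have empty lists. In every efficient assignment, $a_g$ then goes to a member of pair $g$.\medskip

\noindent\underline{\emph{Step 1: an identity for one pair.}}
Fix $j\ge1$, a pair, and the reports of the other pairs. Write $a$ for the pair's object, $\rho=\rho_j$, and $C$ for the pair's total share of $B_j$. We claim that
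\begin{equation}\label{eq:pair}
2\,C(\text{open})-C(a\rho,a\rho)-2\,C(\rho,a)+2\,C(\rho,a\rho)=0 .
\end{equation}
Let $v(S\mid\ell)$ refer to the first member when the second reports $\ell\in\{a,a\rho\}$. If the first member reports $\rho a$, his share of $a$ is $v(B_j\cup\{a\}\mid\ell)-v(B_j\mid\ell)$. By XEFF this equals one minus the second member's share of $a$. By Lemma \ref{lem:sp} it is therefore the same for both values of $\ell$:
\begin{equation}\label{eq:same}
v(B_j\cup\{a\}\mid a)-v(B_j\mid a)=v(B_j\cup\{a\}\mid a\rho)-v(B_j\mid a\rho).
\end{equation}
By ETE and Lemma \ref{lem:sp}, the first member's share of $a$ is $\frac12$ both in the open state and at $(a\rho,a\rho)$. Using ETE once more at $(a\rho,a\rho)$, we get
\[
C(\text{open})=v(B_j\cup\{a\}\mid a)-\tfrac12,\qquad
\tfrac12\,C(a\rho,a\rho)=v(B_j\cup\{a\}\mid a\rho)-\tfrac12 .
\]
At $(\rho,\ell)$ the second member receives $a$ for sure, so $C(\rho,\ell)=v(B_j\mid\ell)$. Substituting in (\ref{eq:same}) gives (\ref{eq:pair}).\medskip

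\noindent\underline{\emph{Step 2: the effect of closing pairs.}}
Let $\cK$ be a set of pairs with fixed closed reports. Call $\cK$ \emph{$j$-inactive} if, whenever each remaining pair is open or closed at a level at most $j$, no efficient assignment gives an object of $B_j$ to an agent of $\cK$. The empty set is $j$-inactive for all $j$, and every $\cK$ is $0$-inactive.

Let $\cK$ be $j$-inactive. Obtain $\cK'$ by closing $t\ge1$ further pairs at level $j$, and put $j'=\max\{j-t,0\}$ and $T=B_j\setminus B_{j'}$. Consider an efficient assignment at a profile where each pair outside $\cK'$ is open or closed at a level at most $j'$. We show that all of $T$ is assigned and that no agent of $\cK'$ holds an object of $B_{j'}$. In particular, $\cK'$ is $j'$-inactive.

In each of the $t$ new pairs one member holds $a_g$. Call the other a \emph{seeker}. A seeker is unassigned or holds an object of $B_j$, and he ranks $B_j$ according to $\rho_j$. If an object of $T$ were unassigned, all $t$ seekers would hold better objects. These lie in $T$, which is impossible as $|T|\le t$.

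Next suppose that a seeker holds an object of $B_{j'}$. Then $j'\geq 1$ and $|T|=t$, so some object of $T$ is held by an agent who is not a seeker. This agent does not belong to $\cK$, which is $j$-inactive. Nor does he belong to a pair closed at a level at most $j'$, for which the objects of $T$ are unacceptable. So he is the first member of an open pair and prefers every object of $B_{j'}$ to every object of $T$. The seeker has the opposite preference. Both gain from exchanging their objects, which contradicts efficiency.\medskip

\noindent\underline{\emph{Step 3: induction.}}
We prove the following by induction on $j$: \emph{if $\cK$ is $j$-inactive and the remaining $d$ pairs are open, then the expected number $M$ of assigned objects in $B_j$ is $\E\min\{j,X_d\}$.} The proposition is the case $\cK=\emptyset$.

The statement is clear if $j=0$ or $d=0$. Otherwise let each of the $d$ pairs range over its open state and its three closed states at level $j$, with the weights $2,-1,-2,2$ from (\ref{eq:pair}). Give each resulting profile the product of the $d$ weights. At all these profiles, objects of $B_j$ go only to the $d$ pairs. By (\ref{eq:pair}), the weighted sum of each pair's share of $B_j$ is zero. Hence so is the weighted sum of the expected number of assigned objects in $B_j$.

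If $t\ge1$ of the $d$ pairs are closed, then Step 2 and the induction hypothesis show that this expected number is
\[
j-j'+\E\min\{j',X_{d-t}\}=\E\min\{j,\,t+X_{d-t}\},
\]
whichever closed states are used. The weights of the three closed states sum to $-1$. Therefore
\begin{equation}\label{eq:M}
2^dM+\sum_{t=1}^d\binom dt(-1)^t2^{d-t}\,\E\min\{j,\,t+X_{d-t}\}=0 .
\end{equation}
Now apply the linear map $x^i\mapsto\min\{j,i\}$ to the polynomial identity
\[
\sum_{t=0}^d\binom dt(-x)^t(1+x)^{d-t}=1 .
\]
The result is (\ref{eq:M}) with $\E\min\{j,X_d\}$ in place of $M$. Hence $M=\E\min\{j,X_d\}$.\hfill$\square$

\section{Proof of Lemma \ref{lem:rda}}\label{app:rda}

Let $|N|=4$ or $|O|=3$. Fix a profile and an object $c$ which RDA leaves unassigned with probability $W>0$. Let $L$ be the set of agents who find $c$ acceptable. For $i\in L$, let $U_i$ be the set of objects that $i$ prefers to $c$. Since some non-wasteful assignment leaves $c$ unassigned,
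\begin{equation}\label{eq:hall}
\text{the agents $i\in L$ can be given distinct objects from their sets $U_i$.}
\end{equation}
Call $\{i,j\}\subseteq L$ \emph{critical} if some DA outcome leaves one of the two unassigned and gives $c$ to the other. In such an outcome all of $U_i\cup U_j$ is held by other agents. As $|N|=4$ or $|O|=3$, this set has at most two elements, and by (\ref{eq:hall}) exactly two. The assigned objects in this outcome are these two and $c$. If there is no critical pair, then no agent of $L$ is ever unassigned and there is nothing to prove. So let $\{1,2\}$ be critical, with $U_1\cup U_2=\{a,b\}$, and let $\mu$ be a corresponding outcome.\medskip

\noindent\emph{Claim: there is no other critical pair.}

If $|O|=3$, then (\ref{eq:hall}) gives $L=\{1,2\}$. Let $|N|=4$, so that agents 3 and 4 hold $a$ and $b$ in $\mu$.

If $\{3,4\}$ is critical, then $U_3$ is disjoint from $\{a,b\}$ by (\ref{eq:hall}). In $\mu$, agent 3 then prefers an unassigned object of $U_3$ to his own, a contradiction.

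Up to renaming, the only other possibility is that $\{1,3\}$ is critical. By (\ref{eq:hall}) we may then assume that $U_1=\{a\}$ and $U_1\cup U_3=\{a,d\}$ with $d\notin\{a,b\}$. Since $d$ is unassigned in $\mu$, agent 3 holds a better object, which must be $a$. So agent 4 holds $b$ and prefers it to $d$. Exchanging the roles of agents 2 and 3 shows that agent 4 prefers $d$ to $b$. This contradiction proves the Claim.\medskip

For $x\in\{a,b\}$, let $N_x$ be the set of agents other than 1 and 2 who find $x$ acceptable and prefer no object outside $\{a,b\}$ to $x$. Put $n_x=|N_x|$. If $c$ is unassigned, then agents 1 and 2 hold $a$ and $b$, each from his set $U_i$. By stability, the holder of $x$ has priority for $x$ over all of $N_x$. There is only one way to distribute $a$ and $b$ unless $U_1=U_2$. Hence
\begin{equation}\label{eq:W}
W\le\frac{1}{(n_a+1)(n_b+1)}\ \text{ if }U_1\ne U_2,\qquad
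W\le\frac{2}{(n_a+1)(n_b+1)}\ \text{ if }U_1=U_2 .
\end{equation}

Suppose instead that an agent of $L$ is unassigned. By the Claim he is agent 1 or 2, the other holds $c$, and two further agents hold $a$ and $b$. The holder of $x\in\{a,b\}$ prefers only objects of $\{a,b,c\}$ to $x$. He does not prefer $c$ to $x$, since otherwise he and agents 1 and 2 would violate (\ref{eq:hall}). So he belongs to $N_x$, and in particular $n_a,n_b\ge1$. By stability the following event occurs: there are distinct agents $i_a\in N_a$ and $i_b\in N_b$ such that each $i_x$ has priority for $x$ over every $i\in\{1,2\}$ with $x\in U_i$.

Let $\pi$ be the probability of this event, which depends only on the priorities for $a$ and $b$. The unassigned agent must also have the lower priority for $c$ among agents 1 and 2. So each of them is unassigned with probability at most $\pi/2$. It therefore suffices to show that
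\begin{equation}\label{eq:alt}
\pi\le\tfrac14,\qquad\text{or}\qquad W\le\tfrac18,\qquad\text{or}\qquad W\le\tfrac16\ \text{ and }\ |N|\ge5 .
\end{equation}

\noindent\underline{\emph{Case 1: $U_1\ne U_2$.}}
If there is only one choice of distinct agents $(i_a,i_b)\in N_a\times N_b$, then $\pi\le\frac12\cdot\frac12$. If $n_a,n_b\ge2$, then $W\le\frac19$ by (\ref{eq:W}). Otherwise one of the sets $N_a$ and $N_b$ is a singleton and the other contains two further agents. Then $|N|\ge5$ and $W\le\frac16$.\medskip

\noindent\underline{\emph{Case 2: $U_1=U_2=\{a,b\}$.}}
For each $x$, some agent of $N_x$ must have priority over both 1 and 2. Hence
\[
\pi\le\frac{n_a}{n_a+2}\cdot\frac{n_b}{n_b+2}.
\]
Let $n_a\le n_b$. If $\pi>\frac14$, then either $n_a=1$ and $n_b\ge7$, or $n_a\ge2$ and $n_b\ge3$. In both cases $|N|\ge5$, and $W\le\frac16$ by (\ref{eq:W}). This proves (\ref{eq:alt}).\hfill$\square$

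\section*{References}
\begin{description}
\item Bade, Sophie (2020): Random serial dictatorship: the one and only. Mathematics of Operations Research 45:353--368.
\item Basteck, Christian and Lars Ehlers (2025): On (constrained) efficiency of strategy-proof random assignment. Econometrica 93:569--595.
\item Basteck, Christian and Lars Ehlers (2026): Strategy-proof and minimally wasteful random assignment. arXiv:2608.27261.
\item Ben Zaquen, Maor and Ron Holzman (2026): The domain of RSD characterization by efficiency, symmetry, and strategy-proofness. arXiv:2602.01224.
\item Bogomolnaia, Anna and Herv\'e Moulin (2001): A new solution to the random assignment problem. Journal of Economic Theory 100:295--328.
\item Cs\'aji, Gergely and Bal\'azs Pej\'o (2026): Improving random serial dictatorship through correlated lotteries. arXiv:2612.20677.
\item Dubins, Lester E. and David A. Freedman (1981): Machiavelli and the Gale--Shapley algorithm. American Mathematical Monthly 88:485--494.
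\item Erdil, Aytek (2014): Strategy-proof stochastic assignment. Journal of Economic Theory 151:146--162.
\item Gale, David and Lloyd S. Shapley (1962): College admissions and the stability of marriage. American Mathematical Monthly 69:9--15.
\item Martini, Giorgio (2016): Strategy-proof and fair assignment is wasteful. Games and Economic Behavior 98:172--179.
\item Roth, Alvin E. (1982): The economics of matching: stability and incentives. Mathematics of Operations Research 7:617--628.
\item Walker, Mark (1980): On the nonexistence of a dominant strategy mechanism for making optimal public decisions. Econometrica 48:1521--1540.
\end{description}

\end{document}
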